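\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\La}{\Lambda}
\newcommand{\V}{{\cal V}}
\newcommand{\lie}{{\cal L}}

\begin{document}

\title{\Large\bf Closed chains of observers and the position space of
Doubly Special Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the position spaces compatible with a non-linear Lorentz
transformation on momentum space, in $3+1$ dimensions and to all orders in
the deformation. We first construct the smallest such space. When momentum
generates translations, it has finite dimension exactly when the momentum
is, on each mass shell, a polynomial in the linearly transforming variable.
This excludes every model with a maximal energy or momentum. We then show
that in all non-polynomial cases locality is lost completely. Any finite
number of world lines with different boost velocities can be moved
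independently to arbitrary positions, by a chain of boosts and translations
that is the identity in special relativity. Thus even observers who share
an origin and are at relative rest can disagree about a collision at that
origin. Finally, we extend the result to interacting systems and to free
quantum fields.
\end{abstract}

\section{Introduction}
Doubly Special Relativity (DSR) adds an observer-independent length $l$ to
special relativity \cite{gio,prl}. In the models considered here the
momentum $p=(E,{\bf p})$ is a non-linear function of an auxiliary
four-vector $\pi=U(p)$ \cite{gen}. Writing $F=U^{-1}$, a Lorentz
transformation $\La$ acts on momenta by
\begin{equation}
W_\La=F\circ\La\circ U . \label{W}
\end{equation}
The two standard examples are the Magueijo--Smolin model \cite{prl},
\begin{equation}
p=\frac{\pi}{1+l\pi_0}, \label{ms}
\end{equation}
and the $\kappa$-Poincar\'e model in the bicrossproduct basis
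\cite{majid,kow},
\begin{equation}
E=\frac1l\ln\left(l\pi_0+\sqrt{1+l^2\pi^2}\right),\qquad
{\bf p}=e^{-lE}\boldsymbol\pi . \label{kappa}
\end{equation}
We take $l>0$. Then $E<1/l$ in the first model and $|{\bf p}|<1/l$ in the
second.

\eq{W} does not say how positions transform. Gao and Wu \cite{gao} obtained
the ordinary Lorentz transformation from the addition of velocities and,
under a parity condition on $U$, from a Fourier argument. They also argued
that no linear boost preserves the modified Klein--Gordon equation, and
left open the possibility of non-linear ones. Other authors let the law
depend on the momentum of the particle. We treat together all laws of the
form
\begin{equation}
x'=B(\La\pi)^{-1}\La B(\pi)\,x , \label{law}
\end{equation}
where $B(\pi)$ is an invertible matrix. The ordinary transformation is
$B=1$. The law of Kimberly, Magueijo and Medeiros \cite{posi} for the model
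(\ref{ms}) is $B=(1+l\pi_0)^{-1}$. The {\em canonical} law, in which $x$ is
conjugate to $p$ and boosts preserve Poisson brackets \cite{tame,finite},
is defined by
\begin{equation}
\big(B(\pi)x\big)\cdot d\pi=x\cdot dp . \label{can}
\end{equation}

It is known that DSR affects locality. Sch\"utzhold and Unruh \cite{unruh}
found that the transformation induced on fields is non-local. Hossenfelder
\cite{hoss} argued that an energy-dependent speed of light makes the
coincidence of world lines depend on the observer, and Carmona {\em et al.}
\cite{carm} argued that the loss of absolute locality is a general feature
of deformed relativity. Amelino-Camelia {\em et al.} \cite{tame} showed, to
leading order, that a boost disturbs only coincidences far from the origin.
They concluded that a coincidence remains objective for observers local to
it, a view developed into the principle of relative locality \cite{rl}.
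Finite boosts of the coordinates in the model (\ref{kappa}) were computed
in \cite{finite}. Gubitosi and Heefer \cite{gub} noted that in this model a
boost and a translation do not compose as in special relativity. Recently
Li and Zhu \cite{li} found a difficulty which relative locality does not
appear to remove. It arises from an energy-dependent speed of light. It is
absent in the model (\ref{ms}), and avoidable in the model (\ref{kappa})
with $l>0$.

The purpose of this paper is to determine what the whole group generated by
boosts and translations does to positions. In section \ref{dim} we use this
group to construct the smallest position space. For the canonical law it is
four-dimensional only if $F$ is affine on each mass shell, and
finite-dimensional exactly when $F$ is polynomial on each mass shell. This
also excludes non-linear coordinate transformations implementing \eq{W} in
the models above.

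Section \ref{chain} contains the main result. Outside an exceptional class,
which for the canonical law is exactly the polynomial class, finitely many
world lines can be moved independently and arbitrarily. This can be done by
a chain of observers which would return to its starting point in special
relativity. Hence local coincidences are no more objective than distant
ones. The result is exact and does not require a varying speed of light.
In section \ref{int} we extend it to systems of colliding particles, with
any composition law for momenta, and to free quantum fields.

We work in $3+1$ dimensions with signature $(+,-,-,-)$, and ``Lorentz
group'' means its connected component. A shell is a set
$\Sigma=\{\pi^2=m^2,\ \pi_0>0\}$ with $m\ge0$. There are finitely many
species of particles, each with its shell. We assume that $F$ and $B$ are
smooth in a neighborhood of each entire shell, that $F$ has invertible
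Jacobian there, and that $F\to0$ as $\pi\to0$ on the light cone.

\section{Transformations on position space}

\subsection{Translations and the dimension of position space}\label{dim}
Put $y=B(\pi)x$. Then \eq{law} becomes
$(y,\pi)\to(\La y,\La\pi)$,\footnote{On a massive shell, every smooth law
$x'=S(\La,\pi)x$ which obeys the group law, and reduces to ordinary
rotations at the rest momentum $\pi_r$, has the form (\ref{law}). One takes
$B(\La\pi_r)=\La S(\La,\pi_r)^{-1}$.} and a free world line is a line
$y+\tau\pi$. Its velocity $d{\bf x}/dt$ is the boost velocity
$\boldsymbol\pi/\pi_0$ when $B$ is a scalar, and the group velocity for the
canonical law. Both definitions of velocity are therefore included.

The tangent space of the shell at $\pi$ is $\pi^\perp$. So a world line is
labelled by its species, its momentum $\pi$, and the covector
$\zeta=y\cdot d\pi\in T^*_\pi\Sigma$, whose three components give its
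position.

Let $T(\La,a)$ be the following operation: transform by $\La$, translate by
$x\to x+a$, and transform back. It leaves all momenta unchanged and gives
\begin{equation}
y\to y+\La^{-1}B(\La\pi)a . \label{T}
\end{equation}
On each shell define a one-form and a function,
\begin{equation}
\theta_a=\big(B(\pi)a\big)\cdot d\pi,\qquad
r_a=\big(B(\pi)a\big)\cdot\pi . \label{theta}
\end{equation}
For the canonical law, $\theta_a=d(a\cdot F)$ and $r_a=D(a\cdot F)$, where
$D=\pi^\mu\partial/\partial\pi^\mu$. With $\La^*$ denoting the pull-back,
\eq{T} acts on world lines by
\begin{equation}
\zeta\to\zeta+(\La^*\theta_a)(\pi). \label{shift}
\end{equation}
Let $\V$ be the real vector space spanned by all the $\La^*\theta_a$,
regarded as one-forms on the disjoint union of the shells. The shifts
(\ref{shift}) add under composition. Hence boosts, rotations and
translations generate the semidirect product of $\V$ with the Lorentz
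group. A similar structure is familiar from the realization of
supertranslations as functions on a mass shell \cite{longhi}.

We define events by the world lines that meet there. An {\em event} is a
set of world lines such that, for each species and each $\pi$, the values
of $\zeta$ which occur form a non-empty bounded set. An event may thus be
blurred by any finite, momentum-dependent amount. A {\em position space} is
a non-empty collection of events which is carried into itself by
translations and Lorentz transformations. We now show the following.

\medskip\noindent
{\bf (A)} {\em The space $\V$ is a position space, and every position space
is a disjoint union of copies of $\V$. For the canonical law, $\V$ has
finite dimension if and only if $F$ agrees on each shell with a polynomial
in $\pi$. Its dimension is at least four, with equality if and only if
\begin{equation}
p=c_sA\pi+b_s \label{aff}
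\end{equation}
on the shell of each species $s$, for constant numbers $c_s$, constant
vectors $b_s$ and a single constant matrix $A$.}
\medskip

The graph $\{\zeta=\theta(\pi)\}$ of any $\theta\in\V$ is an event, and
these graphs are permuted by translations and Lorentz transformations. On
the other hand, $\V$ acts on any position space by \eq{shift}. A non-empty
bounded set is not invariant under a non-zero shift, so only $\theta=0$ can
fix an event. Every orbit is therefore a copy of $\V$. In particular, if a
position space is a manifold on which translations and Lorentz
transformations act continuously, invariance of domain shows that its
dimension is at least $\dim\V$.

For the rest of (A) we need a standard fact. Let $H_n$ be the space of
functions $t_{\mu_1\ldots\mu_n}\pi^{\mu_1}\cdots\pi^{\mu_n}$ on $\Sigma$,
with $t$ symmetric and traceless. It carries the irreducible representation
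$(n/2,n/2)$, of dimension $(n+1)^2$. Then {\em every finite-dimensional
Lorentz invariant space of smooth functions on $\Sigma$ is a sum of spaces
$H_n$.} Indeed, its complexification is a sum of irreducible
representations $(j,j')$. An embedding of $(j,j')$ in the functions on
$\Sigma$ is determined by evaluation at one point, which is a non-zero
linear functional invariant under the little group. Such a functional
exists only for $j=j'$, and is then unique up to a factor. For $m>0$ this
is the Clebsch--Gordan rule. For $m=0$, invariance under null rotations
selects the highest weight vector of the dual representation, whose
helicity is $\pm(j-j')$.

So the Lorentz transforms of a function span a finite-dimensional space
exactly when the function is a polynomial. Since $d$ annihilates only the
constants, the criterion in (A) follows. For one species,
\begin{equation}
\dim\V=\sum_n(n+1)^2 ,
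\end{equation}
summed over those $n\geq1$ for which $F$ has a component in $H_n$. For
several species the same representations occur, possibly with
multiplicities. Thus $\dim\V\ge4$, with equality only if $\V$ is a single
vector representation. By Schur's lemma its elements are then
$c_s\,k\cdot d\pi$, with one four-vector $k$ for all species. Integration
gives \eq{aff}, and the converse is immediate. This proves (A).

Finite dimensions larger than four do occur. For $p=(1+l\pi_0)\pi$ the
elements of $\V$ are $(k_\mu+t_{\mu\nu}\pi^\nu)d\pi^\mu$, with $t$
symmetric and traceless. This model has observer-independent events, which
form a space of dimension $4+9=13$.

However, {\em a polynomial which is bounded on a shell is constant on it.}
Its transforms span a sum of spaces $H_n$ consisting of bounded functions,
whereas for $n\ge1$ the space $H_n$ contains the unbounded function
${\rm Re}\,(\pi_x+i\pi_y)^n$. Therefore, for the canonical law, no model in
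which the energy or the spatial momentum saturates has a position space of
finite dimension.

Statement (A) also decides when the Fourier method gives a coordinate
transformation. Suppose that for each $\La$ there is a pointwise law
$\phi'(C(x))=\mu(x)\phi(x)$ which takes each on-shell plane wave of momentum
$p$ to a non-zero multiple of the plane wave of momentum $W_\La p$:
\begin{equation}
c(\pi)\,e^{-iF(\La\pi)\cdot C(x)}=\mu(x)\,e^{-iF(\pi)\cdot x}.
\end{equation}
We assume neither linearity nor continuity of $C$ and $\mu$. Dividing by
the same equation at $x=0$ and differentiating along the shell, we get
\begin{equation}
\La^*\theta_{C(x)-C(0)}=\theta_x ,\qquad \theta_a=d(a\cdot F).
\end{equation}
Hence the span of the $\theta_a$ is Lorentz invariant, so $\dim\V=4$ and
\eq{aff} holds. The parity condition of \cite{gao} is therefore not
sufficient for a pointwise law. The calculation there uses the fields
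$\phi=t$ and $\phi=x$, which probe $U$ only at $p=0$. A deformed shell can
have other symmetries which are affine in $p$ \cite{der}, but these do not
implement \eq{W}.

\subsection{Closed chains of observers}\label{chain}
A product of operations $T(\La_i,a_i)$ is called a {\em closed chain} if
\begin{equation}
\sum_i\La_i^{-1}a_i=0 . \label{closed}
\end{equation}
In special relativity a closed chain is the identity. In the models above
$B\to1$ as $\pi\to0$, so a closed chain still fixes all positions in the
low-energy limit. The first and last observers are at relative rest, and
they have the same origin as judged by soft probes.

Call a shell {\em exceptional} if $m>0$ and the forms $\La^*\theta_a$ span
a finite-dimensional space on it, or if $m=0$ and all the $r_a$ are
polynomials on it. Our main result is the following.

\medskip\noindent
{\bf (B)} {\em Let $N$ free particles lie on shells which are not
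exceptional, and let no two of $\pi_1,\ldots,\pi_N$ be parallel. Then any
$N$ world lines with these momenta can be carried to any other $N$ world
lines with the same momenta by a closed chain of $3N+4$ operations
$T(\La_i,a_i)$. If $B$ is real analytic, the $\La_i$ can be chosen
arbitrarily close to the identity. For the canonical law, a shell is
exceptional if and only if $F$ is polynomial on it.}
\medskip

For the canonical law the condition on the shell is sharp. If $F$ is
polynomial on a shell, then by (A) the conclusion fails for sufficiently
many particles on that shell.

The proof rests on a statement about functional equations. By a {\em point
functional} at $\pi$ we mean a finite linear combination of the components
of a function or one-form, and of their derivatives, evaluated at $\pi$.

\medskip\noindent
{\bf (L)} {\em For $j=1,\ldots,n$, let $h_j$ be a smooth function or
one-form on a shell $\Sigma_j$, and let $u_j$ be a point functional at
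$\pi_j\in\Sigma_j$. Suppose that none of $\pi_2,\ldots,\pi_n$ is parallel
to $\pi_1$, and that
\begin{equation}
\sum_{j=1}^n u_j(\La^*h_j)=0\quad\mbox{for all }\La . \label{rel}
\end{equation}
Suppose also that $u_1$ is the value at $\pi_1$ if $h_1$ is a function, or
the contraction with a spacelike tangent vector $v$ at $\pi_1$ if $h_1$ is
a one-form. Then the $\La^*h_1$ span a finite-dimensional space.}
\medskip

Equations like (\ref{rel}) for the Euclidean group are studied as the
discrete Pompeiu problem \cite{kiss}. We prove (L) in three steps. The last
two adapt the classical argument that a linear differential system with no
complex characteristics is of finite type \cite{spencer}.

We first remove all points but $\pi_1$. The symbol of a point functional of
order at most $k$ is obtained by keeping the derivatives of order $k$ and
replacing $\partial$ by a covector $\xi$. It is a homogeneous polynomial in
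$\xi$. Its values are numbers for functions and tangent vectors for
one-forms. Let $X$ be a Lorentz generator and
$\lie_Xh=\frac{d}{ds}(e^{sX})^*h|_{s=0}$. If $u$ is a functional at $\pi$
of order at most $k$, then $u\lie_X$ has order at most $k+1$, and
\begin{equation}
\mbox{symbol of }u\lie_X=\xi(X\pi)\times\mbox{symbol of }u . \label{symb}
\end{equation}
In particular, the order does not increase if $X\pi=0$. Replacing $\La$ by
$\La e^{sX}$ in \eq{rel} and differentiating, we see that \eq{rel} remains
true when every $u_j$ is replaced by $u_j\lie_X$.

The vectors $\pi_1$ and $\pi_n$ span a timelike plane. Choose
$\alpha\neq0$ orthogonal to this plane, so that $\alpha$ is spacelike and
tangent to $\Sigma_1$ at $\pi_1$. Choose $\beta$ with $\beta\cdot\pi_n=0$
and $\beta\cdot\pi_1=1$. The generator
$X\pi=(\beta\cdot\pi)\alpha-(\alpha\cdot\pi)\beta$ satisfies
\begin{equation}
X\pi_n=0,\qquad X\pi_1=\alpha .
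\end{equation}
Thus $u\to u\lie_X$ maps into itself the finite-dimensional space of
functionals at $\pi_n$ whose order does not exceed that of $u_n$. Let $q$
be the monic characteristic polynomial of this map, and replace every $u_j$
by $u_jq(\lie_X)$. By the Cayley--Hamilton theorem the last term of
\eq{rel} disappears. The symbol of the first term is multiplied by
$\xi(\alpha)^{\deg q}$. Repeating this for $\pi_{n-1},\ldots,\pi_2$, we
obtain a single functional $w$ at $\pi_1$ which vanishes on the span $Z$ of
the $\La^*h_1$. Its symbol is $\sigma$ for a function and $v\sigma$ for a
one-form, where
\begin{equation}
\sigma(\xi)=\prod_i\xi(\alpha_i)
\end{equation}
and all the $\alpha_i$ are spacelike tangent vectors.

Next we use the little group $K$ of $\pi_1$. It is $SO(3)$ or the group of
proper motions of the plane, and so is connected. The $K$-orbit of any
spacelike tangent vector spans the tangent space. This is clear for $m>0$.
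For $m=0$, null rotations add arbitrary multiples of $\pi_1$ to the vector,
and rotations turn its non-zero transverse part.

Let $I_k$ be the set of homogeneous polynomials $\tau$ of degree $k$ such
that $\tau$ is the symbol of a functional at $\pi_1$ vanishing on $Z$. For
one-forms we require this of $t\tau$ for every tangent vector $t$. If $u$
vanishes on $Z$, then so do $u\lie_X$ and $uR^*$ for $R\in K$. Since the
vectors $X\pi_1$ fill the tangent space, \eq{symb} shows that
$I=\bigoplus_k I_k$ is an ideal. The symbol of $wR^*$ is $\sigma_R$ or
$(Rv)\sigma_R$, where
\begin{equation}
\sigma_R(\xi)=\prod_i\xi(R\alpha_i).
\end{equation}
For functions, $I$ therefore contains every $\sigma_R$. For one-forms, it
contains $\sigma_{R_1}\sigma_{R_2}\sigma_{R_3}$ whenever
$\det(R_1v,R_2v,R_3v)\ne0$.

Fix a complex covector $\xi\neq0$. By the spanning property, none of the
functions $R\to\xi(R\alpha_i)$ vanishes identically on $K$, and the
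determinant does not vanish identically on $K^3$. A finite product of
non-zero real analytic functions on a connected manifold is non-zero. Hence
some element of $I$ does not vanish at $\xi$. By Hilbert's Nullstellensatz,
$I$ contains all homogeneous polynomials of some degree $M\ge1$. In other
words, for $h\in Z$, every derivative of order $M$ at $\pi_1$ is a fixed
linear combination of derivatives of lower order.

Finally, let $J(h)$ be the finite list of derivatives of $h$ at $\pi_1$ of
orders $0,\ldots,M-1$. By what we have just shown, there are matrices $A_X$
with $J(\lie_Xh)=A_XJ(h)$ for all $h\in Z$. Since $Z$ is invariant,
\begin{equation}
\frac{d}{ds}J\big((e^{sX})^*h\big)=A_X\,J\big((e^{sX})^*h\big).
\end{equation}
So the kernel of $J$ in $Z$ is invariant under all one-parameter subgroups,
and hence under the Lorentz group. If $h$ lies in this kernel, all its
transforms vanish at $\pi_1$. As the group is transitive on $\Sigma_1$, we
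get $h=0$. Thus $J$ is injective on $Z$, which proves (L).

We now prove (B). We claim that the vectors
\begin{equation}
\Big(\La^{-1}a,\ (\La^*\theta_a)(\pi_1),\ \ldots,\
(\La^*\theta_a)(\pi_N)\Big) \label{vec}
\end{equation}
span the whole $(3N+4)$-dimensional space in which they lie. Otherwise
there are a four-vector $k$ and tangent vectors $v_j$ at $\pi_j$, not all
zero, such that
\begin{equation}
a\cdot\La k+\sum_{j=1}^N(\La^*\theta_a)(v_j)=0
\quad\mbox{for all }\La,\ a . \label{dual}
\end{equation}
If all $v_j$ vanish then $k=0$, so we may assume $v_1\neq0$. Write
$k=k'-k''$, with $k'$ and $k''$ future timelike and not parallel to
$\pi_1$. The first term of \eq{dual} is the difference of the values of the
function $\La^*(a\cdot\pi)$ at $k'$ and $k''$. Hence, for each $a$,
\eq{dual} has the form (\ref{rel}).

Suppose that $v_1$ is spacelike. Applying (L) to four independent values of
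$a$, we find that the $\La^*\theta_a$ span a finite-dimensional space on
$\Sigma_1$. If $m_1>0$, the shell is exceptional by definition. If $m_1=0$,
then $r_a$ is the contraction of $\theta_a$ with the invariant tangent
field $\pi$. Its transforms also span a finite-dimensional space, so it is
a polynomial, and the shell is again exceptional.

If $v_1$ is not spacelike, then $m_1=0$ and $v_1=c\pi_1$ with $c\ne0$. The
term $j=1$ of \eq{dual} is $c\,(\La^*r_a)(\pi_1)$. By (L) with $h_1=r_a$,
every $r_a$ is a polynomial, and the shell is exceptional. All cases
contradict the hypothesis, and the claim follows.

Choose a basis of $3N+4$ vectors (\ref{vec}). They are linear in $a$, so by
rescaling the $a_i$ we can make their sum equal to
$(0,\delta\zeta_1,\ldots,\delta\zeta_N)$, for any prescribed
$\delta\zeta_j$. The product of the corresponding $T(\La_i,a_i)$ is the
required closed chain. If $B$ is analytic and \eq{dual} holds for $\La$
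near the identity, then it holds for all $\La$. So in that case the vectors
with $\La$ near the identity already span.

It remains to identify the exceptional shells for the canonical law. For
$m>0$ this was done in section \ref{dim}. For $m=0$, if $F$ is polynomial,
so is $DF$. Conversely, let $DF=\sum_nQ_n$, a finite sum with $Q_n$ a
homogeneous polynomial of degree $n$. Integration along a ray gives
\begin{equation}
F(\pi)-F(\epsilon\pi)=-Q_0\ln\epsilon
+\sum_{n\ge1}\frac{1-\epsilon^n}{n}\,Q_n(\pi).
\end{equation}
Since $F(\epsilon\pi)\to0$ as $\epsilon\to0$, we have $Q_0=0$, and $F$ is a
polynomial. This completes the proof of (B).

For the canonical law, no shell of the models (\ref{ms}) and (\ref{kappa})
is exceptional, because $E$ or ${\bf p}$ is bounded and not constant. The
same holds for the law of \cite{posi}. There, with $e=(1,0,0,0)$, we have
$\theta_e=l^{-1}d\ln(1+l\pi_0)$ and $r_e=\pi_0/(1+l\pi_0)$, and neither the
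logarithm nor $r_e$ is a polynomial.

To see what (B) means, let some particles meet at the origin of an
observer. Let any finite number of other particles serve to mark that
origin and the axes, all boost velocities being different. There is then a
second observer who agrees with the first about all momenta and about the
world lines of all the markers, but for whom the meeting particles are
arbitrarily far apart. Conversely, any such set of world lines passes
through the origin of some observer. This is consistent with the
calculation of \cite{tame}, since a single boost does fix $x=0$. What fails
is the assumption that observers with a common origin are related by a
single Lorentz transformation.

The journey of the twin paradox gives a simple closed chain. Translate in
time by $t_0$ in each of the two frames with rapidities $\pm\eta$ along the
$x$ axis, and by $-2\gamma t_0$ in the original frame, where
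$\gamma=\cosh\eta$. Take the model (\ref{ms}) with the canonical law, and a
photon moving along the positive $x$ axis. Its energies in the moving
frames are $e^{\pm\eta}E/[1+l(e^{\pm\eta}-1)E]$, and the longitudinal part
of $\zeta$ is $(t-x)dE$. So \eq{shift} gives
\begin{eqnarray}
\delta(t-x)&=&t_0\left[\sum_\pm
\frac{e^{\pm\eta}}{[1+l(e^{\pm\eta}-1)E]^2}-2\gamma\right]\nonumber\\
&=&-4\,lEt_0\,(\gamma-1)(2\gamma+1)+O(l^2). \label{twin}
\end{eqnarray}
This shift does not decrease when the photon is near the origin. It occurs
even though the speed of light is constant in this model.

\subsection{Colliding particles and quantum fields}\label{int}
For interacting particles, translations are usually generated by a total
momentum $P$ formed with a non-linear composition law \cite{rl,gub}.
Consider any Hamiltonian system whose translations are generated by
Poisson-commuting functions $P_\mu$, and on which the Lorentz group acts
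canonically with $P\to W_\La P$. We assume nothing about how $P$ depends on
the momenta of the constituents. We now show the following.

\medskip\noindent
{\bf (C)} {\em Consider $N$ such systems, each transforming independently
of the others. Let the vectors $\pi_j=U(P_j)$ be future timelike and
pairwise non-parallel, and suppose that neither $F$ nor $DF$ is polynomial
on any of their shells. Then a closed chain of $4N+4$ operations translates
the systems by any prescribed four-vectors $\delta x_1,\ldots,\delta x_N$.}
\medskip

The operation $T(\La,a)$ is the flow, for unit parameter, of the function
$a\cdot W_\La P$. Since $P$ is constant along this flow, it acts on each
state as the translation by the gradient of this function with respect to
$P$. With $\pi=U(P)$ and the canonical $B$, this gradient is
$B(\pi)^{-1}\La^{-1}B(\La\pi)a$. As in the proof of (B), it is enough to
exclude a non-trivial relation
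\begin{equation}
a\cdot\La k+\sum_j\La v_j\cdot B(\La\pi_j)a=0 ,
\end{equation}
where the $v_j$ are now arbitrary four-vectors and $v_1\neq0$. Write
$v_j=t_j+c_j\pi_j$ with $t_j$ tangent to the shell. The relation becomes
\begin{equation}
a\cdot\La k+\sum_j\Big[(\La^*\theta_a)(t_j)+c_j(\La^*r_a)(\pi_j)\Big]=0 .
\label{dualc}
\end{equation}
If $t_1=0$, then (L) shows that $DF$ is polynomial on $\Sigma_1$. If
$t_1\neq0$, choose $R\in K$ with $Rt_1\ne t_1$, and subtract \eq{dualc}
from the same equation with $\La R$ in place of $\La$. The term with $c_1$
cancels. At $\pi_1$ there remains $(\La^*\theta_a)(Rt_1-t_1)$, and none of
the other points $\pi_j$, $R\pi_j$ is parallel to $\pi_1$. Then (L) shows
that $F$ is polynomial on $\Sigma_1$. Both cases are excluded, so (C)
holds.

The hypothesis on $DF$ is satisfied by the models (\ref{ms}) and
(\ref{kappa}). Their energies obey, respectively,
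\begin{equation}
DE=\frac{\pi_0}{(1+l\pi_0)^2},\qquad
DE=\frac1l-\frac{1}{l\rho\,(l\pi_0+\rho)},\quad \rho=\sqrt{1+l^2m^2},
\end{equation}
and these functions are bounded and not constant. Thus, whatever the
composition law, the separation and the time order of independent
collisions are arbitrary.

We turn to the free quantum field of a massive scalar particle. Its Fock
space is the space of square integrable functions on the set ${\cal C}$ of
finite unordered lists $(\pi_1,\ldots,\pi_n)$ of points of $\Sigma$. In the
Fourier prescription of \cite{unruh}, $T(\La,a)$ is multiplication by
$e^{i\Phi_{\La,a}}$, where
\begin{equation}
\Phi_{\La,a}=\sum_{j=1}^n a\cdot F(\La\pi_j).
\end{equation}
The quantum counterpart of (B) is as follows.

\medskip\noindent
{\bf (D)} {\em If $F$ is not polynomial on $\Sigma$, every bounded operator
on Fock space which commutes with the translations of all frames is
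multiplication by a function of the particle momenta.}
\medskip

Suppose that two different lists give the same value to every
$\Phi_{\La,a}$. Cancelling common terms, we get $\sum_jn_jF(\La\pi_j)=0$ for
all $\La$, with non-zero integers $n_j$ and distinct $\pi_j$. Distinct
points of a massive shell are not parallel, so (L) would make $F$ a
polynomial. Hence the $\Phi_{\La,a}$ separate the points of ${\cal C}$. By
continuity in $\La$ and $a$, countably many of them already do so.

A countable separating family of Borel functions on a standard Borel space
generates its Borel sets \cite{kechris}. An operator commuting with all
$T(\La,a)$ commutes with the spectral projections of the $\Phi_{\La,a}$,
and therefore with every bounded multiplication operator. These form a
maximal abelian algebra, and (D) follows.

In special relativity the observables commuting with translations include
bounded functions of relative positions. By (D), no such observable is
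translation invariant in all frames of a non-polynomial model. The
mechanism resembles that of the Coleman--Mandula theorem \cite{cm}, in
which additional additive charges fix the individual momenta.

\section{Conclusions}
We have found the smallest position space associated with a non-linear
Lorentz transformation on momentum space. For the canonical law there are
three cases. If the momentum has the affine form (\ref{aff}), the position
space is four-dimensional. For other polynomial deformations,
observer-independent events exist, but they need finitely many extra tensor
coordinates. For a non-polynomial deformation there is no position space of
finite dimension. In that case closed chains of observers move world lines
with different boost velocities on the non-polynomial shells independently
and arbitrarily. Every model with a saturating energy or momentum is of the
third kind.

These are exact statements about the transformation group, and we derive no
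experimental bound from them. As \eq{twin} shows, the translations needed
to produce a given displacement can be very long when $lE$ is small. We
have also assumed that all boosts are defined, which excludes the model
(\ref{kappa}) with $l<0$.

A non-polynomial model with canonical boosts can escape our conclusions
only by giving up one of the remaining assumptions. It can let $\pi$
generate translations instead of $p$, as Mignemi proposed \cite{mig}, and
then the coordinates $y$ obey the ordinary transformation law found in
\cite{gao}. It can make the transformation of one system depend on other
systems with which it never interacts. Or it can deny that a succession of
changes of observer is itself a change of observer.

\end{document}
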